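\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Line}{\overline}
\newcommand{\Out}{\operatorname{Out}}

\title{Metric spaces with no universal line have $\Omega(n^{4/5})$ lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Chen and Chvátal conjectured that a metric space on $n$ points has
  at least $n$ lines unless one line contains every point. The best
  lower bound in the literature, due to Huang, has order $n^{2/3}$. We
  raise it to $n^{4/5}$. We also obtain the conjectured linear order
  for all spaces whose geodesics have $O(\sqrt n)$ points. We show
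  that half of a space with $m$ lines can be covered by $O(\sqrt m)$
  geodesics of a special kind, called ``threads'', attach a line to
  most points of each thread, and bound the number of coincidences
  between these lines.
\end{abstract}

\section{Introduction}

Any $n$ points of the Euclidean plane that are not on a single line
determine $n$ lines or more. This is a special case of a theorem of de
Bruijn and Erd\H{o}s~\cite{dBE}, and the statement makes sense in an
arbitrary metric space $(V,d)$. The {\em interval} $I(u,v)$ consists
of the points $z$ with $d(u,z)+d(z,v)=d(u,v)$. Three points are {\em
collinear} when one of them belongs to the interval of the other two.
For distinct points $u$ and $v$, the {\em line} $\Line{uv}$ {\em
generated} by $uv$ consists of all points collinear with them,
including $u$ and $v$. It is {\em universal} when it is the whole of
$V$. In contrast with the plane, two lines may share many points, and
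one may even contain the other.

The conjecture of Chen and Chvátal~\cite{CC} asserts that for every
metric space on $n\ge2$ points,
\begin{equation}
  \label{con:dBE}
  \tag{DBE}
  \text{some line is universal, or there are at least $n$ lines.}
\end{equation}
It has been verified for spaces with distances in
$\{0,1,2\}$~\cite{Chv14}, for chordal graphs~\cite{chordal} and, by
Aboulker, Beaudou, Matamala and Zamora~\cite{ABMZ}, for \{house,
hole\}-free graphs. Further cases are collected in Chvátal's
survey~\cite{survey}.

Much less is known about general metric spaces with no universal line.
Chen and Chvátal~\cite{CC} found $\log_2 n$ lines. Aboulker, Chen,
Huzhang, Kapadia and Supko~\cite{ACHKS} found $\Omega(\sqrt n)$ lines,
and Huang~\cite{Huang} found $\Omega(n^{2/3})$. We do not
settle~\eqref{con:dBE}, but we prove the following.

\begin{theorem}
  \label{thm:main}
  There is a constant $c>0$ such that every metric space on $n\ge 2$
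  points with no universal line has at least $cn^{4/5}$ lines.
\end{theorem}

A {\em geodesic} is a sequence $(x_1,\ldots,x_r)$ of distinct points
with $d(x_1,x_r)=\sum_i d(x_i,x_{i+1})$. Our second result says that
few lines force a long geodesic, in the spirit of Beck's theorem in
the plane~\cite{Beck}. It allows universal lines.

\begin{theorem}
  \label{thm:beck}
  There is a constant $c>0$ such that every metric space on $n\ge2$
  points whose geodesics have at most $t$ points has at least
  $c\min(n,n^2/t^2)$ lines.
\end{theorem}

For $t\ge\sqrt n$ this order is best possible: the tree made of $s$
paths of length $\ell$ with a common end has $s\ell+1$ vertices,
geodesics on at most $2\ell+1$ points, and at most $\binom s2+1$
lines. A geodesic on $t$ points provides $t$ distinct values of $d$,
so we also get the next statement. The earlier bound for a space whose
metric takes $w$ values was $n/(5w)$~\cite[Section~4]{ACHKS}, which is
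linear only for bounded $w$.

\begin{corollary}
  Metric spaces on $n$ points with $O(\sqrt n)$ distinct distances
  have $\Omega(n)$ lines.
\end{corollary}

\paragraph{Outline of the proof}
Let $m$ be the number of lines. A thread is a geodesic none of whose
points can be bypassed by another geodesic with the same ends. By
counting couples of pairs that generate the same line, we cover half
of the space by $k=O(\sqrt m)$ disjoint threads
(Section~\ref{sec:long}). This step also proves
Theorem~\ref{thm:beck}.

We then attach a line $L(x)$ to most points $x$ of these threads.
There must be at least about $n^2/m$ couples $(x,z)$ with
$L(x)=L(z)$. The heart of the proof is that only $O(m)$ of them have
$x$ on a given thread. The model is the classical remark that a point
$y$ outside a line of the plane is joined to the points $z$ of that
line by distinct lines. We would like to take for $y$ a point next to
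$x$ along the thread. The remark is false in metric spaces, so
$L(x)$ has to be chosen with care, and the line $\Line{yz}$ sometimes
has to be replaced by another one. After preparing two counting tools
(Section~\ref{sec:tools}), we treat the points at which the thread is
crossed (Section~\ref{sec:cross}) and then the remaining ones
(Section~\ref{sec:straight}). The outcome is $n^2/m=O(km)$, that is,
$n=O(m^{5/4})$ (Section~\ref{sec:count}).

\section{Preliminaries, notation and earlier tools}

Throughout, $(V,d)$ is a metric space with $n\ge2$ points and $m$
lines. All implied constants are absolute. Intervals and lines are
always taken in $V$.

\subsection{Betweenness}

We write $[x_1\,x_2\ldots x_r]$ when $d(x_1,x_r)=\sum_i
d(x_i,x_{i+1})$. Terms may coincide, in which case all the terms
between them coincide too. This relation is preserved by reversing the
sequence, by deleting a term, and by inserting between two consecutive
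terms a point of their interval. We use these rules without comment.

For $a\ne b$, put $\Out(a,b)=\{p : [p\,a\,b]\text{ or }[a\,b\,p]\}$,
so that $\Line{ab}=I(a,b)\cup\Out(a,b)$. The points of $I(a,b)$ and of
$\Out(a,b)$ other than $a$ and $b$ are respectively the {\em inner}
and the {\em outer} points of $ab$. If $ab$ has no inner point, then
$a$ and $b$ are {\em neighbours}. Note that $[a\,a'\,b'\,b]$ implies
$\Out(a,b)\subseteq\Out(a',b')$, and that two points of $I(a,b)$ are
at distance at most $d(a,b)$.

Each point $a$ defines a partial order, where $p\le_a q$ means
$[a\,p\,q]$. On the points above $b$, it agrees with $\le_b$. Two
points $p,q\ne a$ are {\em opposite at $a$} if $[p\,a\,q]$. Thus
$p\in\Line{aq}$ exactly when $p$ and $q$ are comparable for $\le_a$ or
opposite at $a$. Three points that are pairwise opposite at $a$ are
not collinear. The following three facts about $\le_a$ are used
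constantly.

\begin{itemize}
\item[(O1)] If $p$ and $q$ have a common lower bound other than $a$,
  they are not opposite at $a$. So $p\in\Line{aq}$ if and only if they
  are comparable.
\item[(O2)] Let $u$ be a neighbour of $z$, and let $p\ne z$ be
  comparable with $u$. If $u$ and $p$ are both below $z$, then
  $p\le_a u$. If both are above $z$, then $u\le_a p$.
\item[(O3)] If $a\ne x\le_a p\le_a x'$ and $\Line{ax}=\Line{ax'}$,
  then $\Line{ap}\subseteq\Line{ax}$.
\end{itemize}
The first two are immediate. The third holds because
$I(a,p)\subseteq I(a,x')$ and $\Out(a,p)\subseteq\Out(a,x)$.

\subsection{Two pairs with a common line}

The next classification is due to Aboulker, Chen, Huzhang, Kapadia and
Supko~\cite[Section~6]{ACHKS}; see also~\cite[Sections~2
and~3]{Huang}. We include the short proof.

\begin{lemma}
  \label{lem:pairs}
  Two distinct pairs generating the same line are related in one of
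  three ways.
  \begin{itemize}
  \item[$(\alpha)$] Their three or four points can be ordered into a
    geodesic.
  \item[$(\beta)$] They are disjoint and of equal length. Each has no
    inner point, and has an outer point beyond each of its ends.
  \item[$(\gamma)$] They are disjoint and of equal length. Neither has
    an outer point, and the ends of each pair are opposite at both
    ends of the other.
  \end{itemize}
\end{lemma}

\begin{proof}
  Any three of the points are collinear, so we may assume that there
  are four. Name them $p,q,r,s$ so that $d(p,r)$ is their largest
  distance. Then $q,s\in I(p,r)$. Unless $(\alpha)$ holds, $q$ and $s$
  are opposite at $p$ and at $r$. It follows that $d(p,q)=d(r,s)$,
  $d(q,r)=d(s,p)$ and $d(p,r)=d(q,s)$.

  Suppose that the pairs are $pr$ and $qs$. If $[z\,p\,r]$ with $z\ne
  p$, then $z,q,s$ are pairwise opposite at $p$, so $z\notin\Line{qs}$.
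  By symmetry we get $(\gamma)$. Otherwise we may assume that the
  pairs are $pq$ and $rs$. For an inner point $z$ of $pq$, the
  distances $d(z,s)=d(z,p)+d(p,s)$ and $d(z,r)=d(z,q)+d(q,r)$ differ
  by less than $d(r,s)$ and sum to more, so $z\notin\Line{rs}$. By
  symmetry we get $(\beta)$.
\end{proof}

\subsection{Threads}

A geodesic $(x_1,\ldots,x_r)$ is a {\em thread} if every point of
$I(x_1,x_r)$ is comparable with every $x_i$ for $\le_{x_1}$. We
identify a thread with the set of its points. Threads arise in the
following way, directly from (O1).

\begin{observation}
  \label{obs:thread}
  If $a<_a x_1<_a\cdots<_a x_r$ and $I(x_1,x_r)\subseteq\Line{ax_i}$
  for every $i$, then $(x_1,\ldots,x_r)$ is a thread.
\end{observation}

\section{Structure of spaces with few lines: long threads}
\label{sec:long}

The aim of this section is the following proposition. Its case $U=V$
gives Theorem~\ref{thm:beck}.

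\begin{proposition}
  \label{prop:long}
  There is a constant $C$ such that, if every thread contained in a
  set $U\subseteq V$ has at most $t$ points, then $|U|\le C(m+t\sqrt
  m)$.
\end{proposition}

We shall select a positive fraction of the pairs of $U$ by looking at
the ends of a diameter. As in~\cite{ACHKS}, the pairs at exactly half
the diameter need separate care. The first lemma is extracted from the
proof of the bound $n/(5w)$ in that paper.

\begin{lemma}
  \label{lem:half}
  If $W\subseteq V$ has diameter $2\delta>0$, then a line is generated
  by at most $3|W|+3m$ pairs of points of $W$ at distance $\delta$.
\end{lemma}

\begin{proof}
  View these pairs as the edges of a graph, and repeatedly delete
  vertices of degree at most~1. At most $|W|$ edges are lost. Let $X$
  be the remaining set of vertices, which is contained in the line.

  Let $x,p\in X$ be at distance $s>0$, and let $xy$ and $xy'$ be
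  remaining edges. Then $d(y,y')=2\delta$, and each of $d(p,y)$ and
  $d(p,y')$ is $s+\delta$ or $|s-\delta|$. If $s>\delta$, both equal
  $s-\delta$, and the triangle inequality forces $s=2\delta$. So no
  distance in $X$ lies strictly between $\delta$ and $2\delta$. If
  $s<\delta$, both therefore equal $\delta-s$, which contradicts the
  triangle inequality. Hence all nonzero distances in $X$ are $\delta$
  or $2\delta$.

  Call two points of $X$ equivalent if they are equal, or if they are
  at distance $2\delta$ and have the same distance to every other
  point of $X$. This is an equivalence relation. For an edge $xy$ and
  a third point $p\in X$ we have $d(p,y)=3\delta-d(p,x)$, so the
  points joined to $x$ are all equivalent. Assign each edge to an end
  whose class is largest. A vertex in a class of size $s$ receives at
  most $s$ edges, so there are at most $\sum s_i^2$ edges, where the
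  $s_i$ are the sizes of the classes.

  The line of two equivalent points meets their class in just these
  two points, and it contains or avoids every other class. So the
  pairs inside classes of size at least~3 generate distinct lines. As
  $s^2\le3\binom s2$ for $s\ge3$, we get $\sum s_i^2\le2|W|+3m$.
\end{proof}

A {\em tripod} in a graph on a subset of $V$ consists of three edges
$uv_1,uv_2,uv_3$ such that $v_1,v_2,v_3$ are pairwise opposite at $u$.

\begin{lemma}
  \label{lem:tripod}
  If $U\subseteq V$ has $N\ge64m$ points, then there is a graph on $U$
  with at least $N^2/64$ edges and no tripod.
\end{lemma}

\begin{proof}
  Start with $W=U$. As long as $|W|>N/2$, we choose a point $a\in W$,
  join it to at least $N/32$ other points of $W$, and delete it from
  $W$.

  \paragraph{Choosing $a$.}
  Let $2\delta$ be the diameter of $W$. Call a point {\em peripheral}
  if it belongs to a pair of $W$ at distance $2\delta$. For a
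  peripheral point $a$, let $F(a)$ consist of the points $x\in W$ with
  $d(a,x)>\delta$, together with the non-peripheral ones with
  $d(a,x)=\delta$. No two points of $F(a)$ are opposite at $a$.

  We choose $a$ with $|F(a)|\ge N/16$. To see that this is possible,
  note that when $d(a,b)=2\delta$, each point of $W\setminus(F(a)\cup
  F(b))$ is peripheral and at distance $\delta$ from $a$. If all the
  sets $F(a)$ had fewer than $N/16$ points, there would thus be at
  least $3N/8$ peripheral points, each at distance $\delta$ from at
  least $3N/8$ points. Lemma~\ref{lem:half} would give $9N^2/128\le
  m(3N+3m)$, which is false for $N\ge64m$.

  \paragraph{Choosing the edges.}
  Split $F(a)$ into at most $m$ groups according to the line
  $\Line{ax}$. Each group is a chain for $\le_a$. We join $a$ to $x$
  if $x$ has a successor $x'$ in its group and no inner point of $xx'$
  belongs to $W$.

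  At most $m$ points have no successor. Suppose that $x$ has a
  successor $x'$ and is not joined to $a$. Let $p\in W$ be an inner
  point of $xx'$ closest to $x$. It lies in $F(a)$, in another group.
  Any $y\in F(a)$ with $y<_a p$ belongs to
  $I(a,x')\subseteq\Line{ax}$. So it is comparable with $x$, and
  $y\le_a x$ by the choice of $p$. In particular $p$ determines $x$.
  Moreover no such $y$ is in the group of $p$, since (O3) applied to
  $y\le_a x\le_a p$ and to $x\le_a p\le_a x'$ would give
  $\Line{ax}=\Line{ap}$. Thus $p$ is the first point of its group, and
  there are at most $m$ such points $x$. We have created at least
  $N/16-2m\ge N/32$ edges.

  \paragraph{There is no tripod.}
  Suppose that $uv_1,uv_2,uv_3$ is a tripod, and consider the first
  step at which one of its points is deleted. That point is not $u$,
  because no two points of $F(u)$ are opposite at $u$. Say it is
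  $a=v_1$, and let $u'$ be the successor of $u$ in its group. The
  points $v_2,v_3\in W$ are above $u$, so they lie in
  $\Line{au}=\Line{au'}$. By (O1) they are comparable with $u'$. They
  are not inner points of $uu'$, so both are above $u'$. Then they are
  not opposite at $u$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
  We may assume that $N=|U|\ge64m$. Let $E$ be the edge set given by
  Lemma~\ref{lem:tripod}. It has the following property.
  \begin{itemize}
  \item[$(*)$] If $X$ is a set of points joined to $u$, and
    $I(u,p)\subseteq\Line{uq}$ for all $p,q\in X$, then $|X|\le2t$.
  \end{itemize}
  Indeed, two points of $X$ are comparable for $\le_u$ or opposite at
  $u$, and there is no tripod. By Dilworth's theorem~\cite{Dilworth},
  $X$ is the union of two chains, and these are threads by
  Observation~\ref{obs:thread}. In particular, at most $2t$ edges at a
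  given point generate a given line.

  By the Cauchy--Schwarz inequality, at least $|E|^2/m$ ordered
  couples of edges generate the same line. We bound their number from
  above. At most $4t|E|$ couples have a common point. The edges with a
  given line and a given length form a graph of maximum degree at
  most~2, since three of them at one point would form a tripod. So at
  most $N|E|$ couples are of type $(\beta)$ or $(\gamma)$. Up to
  exchanging the two edges, each remaining couple can be written
  $uv,u'v'$ so as to follow one of three patterns.

  \begin{itemize}
  \item $[u\,v\,u'\,v']$. Fix $u$ and $u'$. Every candidate for $v$
    satisfies $v\in I(u,u')\subseteq\Line{u'v'}=\Line{uv}$, so there
    are at most $2t$ candidates by $(*)$. The line is now known, which
    leaves at most $2t$ choices for $v'$.
  \item $[u\,u'\,v'\,v]$. Fix $u'$ and $v$. Every candidate for $v'$
    satisfies $v'\in I(u',v)\subseteq\Line{uv}=\Line{u'v'}$. Again
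    there are at most $2t$ candidates, and then at most $2t$ choices
    for $u$.
  \item $[u\,u'\,v\,v']$. Fix $u$ and $v$. Any point $p$ with
    $[u\,v\,p]$ lies in $\Line{u'v'}$ and satisfies $[u'\,v\,p]$. By
    (O1) it is comparable with $v'$ for $\le_{u'}$, hence for $\le_v$.
    So the candidates for $v'$ form a chain, and even a thread. There
    are at most $t$ of them, and then at most $2t$ choices for $u'$.
  \end{itemize}
  Altogether $|E|^2/m=O(N^3+N^2t^2)$. As $|E|\ge N^2/64$, this gives
  $N^2=O(mN+mt^2)$, and the proposition follows.
\end{proof}

\section{Counting lines along a thread}
\label{sec:tools}

In this section we fix a thread $T=(x_1,\ldots,x_r)$. Let
$J=I(x_1,x_r)$, ordered by $\le_{x_1}$. The words {\em before} and
{\em after} refer to this order. If $p,q\in J$ are comparable, then
$I(p,q)\subseteq J$. Fix a maximal chain $P$ of $J$. It is a geodesic
whose consecutive points are neighbours. A {\em cut point} is a point
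of $J$ comparable with all the others. Cut points lie on $P$, and all
points of $T$ are cut points.

For $x\in P$, we denote by $x^-$ and $x^+$ the points of $P$ just
before and just after $x$, and by $x^{--}$ and $x^{++}$ the next ones.
Everything below remains valid when $T$ and $P$ are reversed.

\subsection{Good points}

A point $x\in T$ is {\em good} if $x^{--},x^-,x^+,x^{++}$ exist and
are cut points.

\begin{lemma}
  \label{lem:good}
  All but $O(\sqrt m)$ points of $T$ are good.
\end{lemma}

\begin{proof}
  We may assume that $r\ge2$. The set $J$ is the union of the {\em
  gaps} $I(x_i,x_{i+1})$. Call a gap {\em wide} if it contains two
  incomparable points $p_i$ and $q_i$. For wide gaps $i<j$, the line
  $\Line{p_ip_j}$ misses $q_i$ and $q_j$ by (O1), and it contains
  every other $q_h$. These lines are distinct, so there are $O(\sqrt
  m)$ wide gaps. The other gaps consist of cut points. Hence $x_i$ is
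  good as soon as the two gaps before it and the two gaps after it
  exist and are not wide.
\end{proof}

Let $x$ be good. A point is {\em transversal at $x$} if it does not
belong to $\Line{x^-x^+}$. As $I(x^-,x^+)=\{x^-,x,x^+\}$, a point
$p\ne x$ is transversal exactly when neither $[x^-\,x\,x^+\,p]$ nor
$[x^+\,x\,x^-\,p]$ holds. No point of $J$ is transversal, while every
neighbour of $x$ other than $x^-$ and $x^+$ is.

\begin{observation}
  \label{obs:trans}
  Let $x$ be good, let $x'\in T$ be before $x$, and suppose that
  $[x'\,x\,x^+\,c]$. If $v\in\Line{x'c}$ is transversal at $x$, then
  $v\in I(x',c)$ and $[v\,x\,c]$ fails.
\end{observation}

Indeed, $\Out(x',c)\subseteq\Out(x^-,x^+)$, which proves the first
assertion. Then $[v\,x\,c]$ would give $v\in I(x',x)\subseteq J$.

\subsection{Pinned lines}

A line $M$ is {\em pinned} at $b\in P$ if it is generated by a pair
containing $b$, and it misses a point of $P$ at most three steps away
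from $b$ along $P$.

\begin{lemma}
  \label{lem:pin}
  There are $O(m)$ couples $(b,M)$ such that $M$ is pinned at $b$.
\end{lemma}

\begin{proof}
  Let $M=\Line{bz}$ with $b\in P$. A point $p\in P$ is in $M$ when
  $[z\,b\,p]$, $[b\,p\,z]$ or $[b\,z\,p]$. The first two relations
  pass from $p$ to the points of $P$ between $b$ and $p$. The third
  passes to those beyond $p$. So on each side of $b$, the points of
  $P\setminus M$ are consecutive. Membership in $M$ therefore changes
  at most four times along $P$, and $M$ can only be pinned within
  three steps of a change.
\end{proof}

\subsection{Fans}

Our second tool deals with lines that need not miss any point of $P$.
A {\em fan} at a good point $x$ is a set $Q$ of points with the
following properties.
\begin{itemize}
\item[(F1)] Every $q\in Q$ satisfies $[x^-\,x\,x^+\,q]$.
\item[(F2)] If $q,q'\in Q$ are distinct and
  $\Out(x,q')\subseteq\Line{xq}$, then $q\notin J$ and
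  $\Out(x,q)\not\subseteq\Line{xq'}$.
\item[(F3)] For every $q\in Q$, some point of $\Out(x,q)$ is
  transversal at $x$.
\item[(F4)] For every $q\in Q$ and $c\in I(x^+,q)$, at most one point
  $x'\in T$ before $x$ satisfies both $[x'\,x\,c]$ and
  $\Line{x'c}=\Line{xc}\subseteq\Line{xq}$.
\end{itemize}

\begin{lemma}[Fan lemma]
  \label{lem:fan}
  If $Q_x$ is a fan at $x$ for each good point $x\in T$, then
  $\sum_x|Q_x|\le2m+|T|$.
\end{lemma}

\begin{proof}
  For $q\in Q_x$, let $c=c(q)$ be a point of $I(x^+,q)$ closest to $x$
  among those with $\Out(x,c)\subseteq\Line{xq}$. The point $q$ itself
  is a candidate. We have
  \[
    \Out(x,q)\subseteq\Out(x,c)\subseteq\Line{xc}\subseteq\Line{xq}.
  \]
  If $c(q)\le_x c(q')$, then $\Out(x,q')\subseteq\Line{xq}$. By (F2),
  the points $c(q)$ with $q\in Q_x$ are therefore distinct.

  At most one of them is a cut point. For suppose that $c(q)<_x c(q')$
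  are cut points. By (F2), $q\notin J$. The point $c(q')$ lies in
  $\Line{xq}$, so it is comparable with $q$ by (O1), and it must be
  below $q$. Then $\Out(x,q)\subseteq\Out(x,c(q'))\subseteq\Line{xq'}$,
  contrary to (F2).

  Discard the couples $(x,c)$ in which $c$ is a cut point. It remains
  to show that at most two of the others generate a given line $M$.
  Let $(x_1,c_1)$ and $(x_2,c_2)$ be two that do, coming from $q_1$
  and $q_2$, with $x_1$ not after $x_2$. (The indices no longer refer
  to positions in $T$.) We claim that $[x_1\,x_2\,c_2]$ and $c_1=c_2$.
  This suffices, by (F4) applied to the last point $x$ involved.

  If $x_1\ne x_2$, then $x_1$ and $c_2$ are incomparable for
  $\le_{x_2}$, since otherwise $x_2^-\le_{x_2}c_2$ or
  $x_2^+\le_{x_2}x_1$. As $x_1\in M$, we get $[x_1\,x_2\,c_2]$ in all
  cases. From now on we use the order $\le_{x_1}$. By (O1), $c_1$ is
  comparable with $c_2$ and with $x_2^+$.

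  \paragraph{The point $c_2$ is not strictly below $c_1$.}
  Otherwise
  $\Out(x_1,c_2)\subseteq\Out(x_2,c_2)\subseteq M\subseteq\Line{x_1q_1}$
  contradicts the choice of $c_1$. By symmetry, this also shows that
  $x_1\ne x_2$.

  \paragraph{The point $c_1$ is not strictly below $x_2^+$.}
  Otherwise $c_1\in J$. It is not a cut point, so it is incomparable
  with some $c'\in J$. Both lie between the cut points $x_1^+$ and
  $x_2$. Then $c'\in I(x_1,x_2)\subseteq\Line{x_2c_2}$, while
  $c'\notin\Line{x_1c_1}$ by (O1).

  \paragraph{The points $c_1$ and $c_2$ coincide.}
  We now have $[x_1\,x_2\,x_2^+\,c_1\,c_2]$. By (F3), some
  $v\in\Out(x_2,c_2)\subseteq M$ is transversal at $x_2$. By
  Observation~\ref{obs:trans}, $v\in I(x_1,c_1)$ and $[v\,x_2\,c_2]$
  fails. Thus $[x_2\,c_1\,c_2\,v]$, and $c_2\in I(c_1,v)\subseteq
  I(x_1,c_1)$. Hence $c_1=c_2$.
\end{proof}

\section{Structure at crossing points: turns}
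\label{sec:cross}

From now on, we assume that no line is universal, and we fix a family
of pairwise disjoint threads. Each has its own $J$, $P$ and good
points. The notions attached to a good point refer to the thread that
contains it.

A {\em turn} at a point $z$ is a pair $uv$ whose only inner point is
$z$. In a graph, this is a pair at distance~2 with a single common
neighbour; lines of pairs at distance~2 are also the main tool
of~\cite{ABMZ}. A good point $x$ always has the turn $x^-x^+$. We call
$x$ {\em crossing} if it has another turn, and {\em straight}
otherwise.

\begin{observation}
  \label{obs:turn}
  Let $uv$ be a turn at $z$. Every point $p\ne z$ of $\Line{uv}$
  satisfies $[p\,u\,z\,v]$ or $[u\,z\,v\,p]$. Hence $u$ and $v$ are
  the only neighbours of $z$ in $\Line{uv}$. Moreover, if
  $p,p'\in\Line{uv}$ are opposite at $z$, then by (O1) we have
  $[p\,u\,z\,v\,p']$, up to exchanging $u$ and $v$.
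\end{observation}

For each crossing point $x$, choose a turn at $x$ other than $x^-x^+$,
which we call {\em the turn of $x$}. Let $L(x)$ be its line. By
Observation~\ref{obs:turn}, $L(x)$ misses $x^-$ or $x^+$.

\begin{proposition}
  \label{prop:cross}
  For each thread $T$ of the family, there are $O(m+|T|)$ couples
  $(x,z)$ of distinct crossing points with $x\in T$ and $L(x)=L(z)$.
\end{proposition}

\begin{proof}
  The sets $J$ and $P$ are those of $T$. At most two crossing points
  of $T$ have the same line. Otherwise, by
  Observation~\ref{obs:turn}, the turn of the middle one, say $x$,
  would lie in $J$ and so be $x^-x^+$. Each $z$ thus occurs in at most
  two couples.

  By symmetry, it is enough to count the couples with $x^-\notin
  L(x)$. We split them into four cases.

  \paragraph{Case 1: $[x^-\,x\,x^+\,z]$.}
  We show that, for fixed $x$, these points $z$ form a fan. They are
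  pairwise incomparable for $\le_x$. Indeed, if $z<_x z'$, then
  Observation~\ref{obs:turn} gives $[x^-\,x\,u\,z\,v\,z']$ for the
  turn $uv$ of $z$, which puts $x^-$ in $L(z)=L(x)$. By (O1) we get
  $z'\notin\Line{xz}$ whenever $z'\ne z$, so (F2) holds vacuously.

  As $z\in L(x)$, one end $v$ of the turn of $x$ satisfies
  $[v\,x\,z]$. This neighbour of $x$ is not $x^+$. It is not $x^-$
  either, since it lies in $L(x)$. So it is transversal at $x$, which
  gives (F3). For $c\in I(x^+,z)$ we have $[v\,x\,c]$, so
  Observation~\ref{obs:trans} shows that there is no point $x'$ as in
  (F4). By the Fan lemma, this case has at most $2m+|T|$ couples.

  \paragraph{Case 2: $[x^{++}\,x^+\,x\,x^-\,z]$.}
  Write the turn of $z$ as $uv$ with $[x\,u\,z\,v]$. Since $x^-\notin
  L(z)$,
  \begin{equation}
    \label{eq:bypass}
    x^-\notin I(x,u).
  \end{equation}
  It follows that $z\notin J$. Otherwise $u$ is a point of $J$ that is
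  not after $x$, so $u=x$ by~\eqref{eq:bypass}. Then $z$ is a
  neighbour of $x$, so $z=x^-$, which is not in $L(z)$.

  Let $a$ be the last point of $P$ with $[a\,x\,x^-\,z]$, and let
  $b=a^-$. Note that $b$ is after $x$. If $a^+$ exists, it is not in
  $\Line{bz}$: the relation $[a^+\,b\,z]$ contradicts the choice of
  $a$, the relation $[b\,a^+\,z]$ contradicts $[a\,b\,z]$, and
  $[b\,z\,a^+]$ would put $z$ in $J$. So either $\Line{bz}$ is pinned
  at $b$, or $a$ is the last point of $P$. By Lemma~\ref{lem:pin},
  there are $O(m)$ possibilities for $(b,\Line{bz})$.

  Each of them determines $z$. Suppose that two couples $(x,z)$ and
  $(x',z')$ with $z\ne z'$ give the same $b$ and the same line. For
  $\le_b$, the point $b^-$ is a common lower bound of $z$, $z'$, $u$
  and $x^-$, and these four points lie in $\Line{bz}=\Line{bz'}$. By
  (O1) we may assume that $z'<_b z$, and $z'$ is comparable with $u$
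  and $x^-$. By (O2), $z'\le_b u$. As $z'\notin J$, we have $x^-\le_b
  z'$. So $[b\,x\,x^-\,u]$, contrary to~\eqref{eq:bypass}. This case
  has $O(m)$ couples.

  \medskip

  For fixed $x$, let $Z_x$ be the set of the points $z$ that fall in
  neither case. They lie outside $J$ and outside $\Line{x^-x^{++}}$.
  So for $z\in Z_x$, the line $\Line{x^-z}$ misses $x^{++}$ and is
  pinned at $x^-$.

  \paragraph{Case 3: $z\in Z_x$ is opposite at $x^-$ to no point of
  $Z_x$.}
  For a given $x$ and a given line $\Line{x^-z}$, these points $z$
  form a chain for $\le_{x^-}$. If there were three of them,
  Observation~\ref{obs:turn} applied to the middle one would give
  $x^-\in L(x)$. By Lemma~\ref{lem:pin}, this case has $O(m)$ couples.

  \paragraph{Case 4: $z\in Z_x$ is opposite at $x^-$ to some $z'\in
  Z_x$.}
  Put $y=x^-$. Write the turns of $z$ and $z'$ as $uv$ and $u'v'$,
  with $[u\,z\,v\,z']$ and $[z\,v'\,z'\,u']$. We have $[u\,v'\,z']$
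  and $u\in L(z')$, so Observation~\ref{obs:turn} gives $[u\,z'\,u']$.
  Hence $[u\,z\,y\,z'\,u']$.

  Consider the points $w\ge_z u'$ that are opposite at $z$ to at least
  one point. The point $u'$ is one of them. Choose such a $w$ as far
  from $z$ as possible. Then:
  \begin{itemize}
  \item $[z\,y\,z'\,w]$, and these four points are distinct;
  \item $zw$ has an outer point, but there is no geodesic
    $(p,z,w,p')$.
  \end{itemize}
  We claim that at most two points $z$ give the same line $\Line{zw}$,
  so that this case has at most $4m$ couples. Suppose that distinct
  points $z_1,z_2,z_3$ give the line $M$, and index the other points
  accordingly.

  Each $y_i$ lies in $M$. It is not in $\Out(z_j,w_j)$, since
  otherwise $z_j$ or $z_j'$ would be in $I(y_i,y_j)\subseteq J$. So
  each $y_i$ is an inner point of each pair $z_jw_j$. By
  Lemma~\ref{lem:pairs}, any two of these pairs lie on a geodesic.
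  They span overlapping parts of it, and each of $y_1,y_2,y_3$ can be
  inserted in the overlap.

  For $i\ne j$, no end $e$ of $z_iw_i$ is an inner point of $z_jy_j$.
  To see this, let $e'$ be the other end. If $e'$ is an inner point of
  $y_jw_j$, then $(z_j,e,e',w_j)$ is a geodesic, which the choice of
  $w_i$ forbids. So $[z_j\,e\,y_j\,z_j'\,w_j\,e']$. For $\le_{e'}$,
  both $e$ and $v_j$ lie between $z_j'$ and $z_j$, and $v_j\in
  I(z_j,w_j)\subseteq M=\Line{e'e}$. By (O1) and (O2) we get
  $e\le_{e'}v_j$. Then $[u_j\,z_j\,v_j\,e\,y_j]$, which puts $y_j$ in
  $L(z_j)$, a contradiction.

  Consequently $z_i$ and $z_j$ lie on different sides of the overlap,
  and $[w_i\,z_j\,y_1\,z_i\,w_j]$ for all $i\ne j$. In particular
  $[w_1\,y_1\,w_3]$, $[w_1\,z_2\,y_1]$ and $[y_1\,z_2\,w_3]$. Thus
  $[w_1\,z_2\,y_1\,z_2\,w_3]$, so $y_1=z_2$. This is impossible, as
  $z_2\notin J$.
\end{proof}

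\section{Structure at straight points: antipodal pairs}
\label{sec:straight}

Let $x$ be a straight point. We say that $q$ is {\em off track} for
$x$ if $I(x,q)$ contains a point transversal at $x$. The next lemma
says that a pair $xq$ of this kind is a dead end at $x$.

\begin{lemma}
  \label{lem:dead}
  Let $q$ be off track for a straight point $x$. Suppose that $xq$ has
  an inner point, or that $q$ is maximal for $\le_x$. If
  $\Line{ab}=\Line{xq}$ with $x\notin\{a,b\}$, and $\{a,b,x,q\}$ can
  be ordered into a geodesic, then $x$ is an end of this geodesic.
\end{lemma}

\begin{proof}
  Otherwise $a$ or $b$ is opposite to $q$ at $x$. Say $a$ is, and that
  it is the nearer to $x$ if both are. Let $s\in I(x,q)$ be
  transversal at $x$. Choose neighbours $u\in I(x,s)$ and $v\in
  I(x,a)$ of $x$, so that $[a\,v\,x\,u\,s\,q]$. As $s\in\Line{uv}$,
  the pair $uv$ is not $x^-x^+$. Since $x$ is straight, $uv$ has an
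  inner point $p\ne x$.

  The points $p$ and $x$ are incomparable for $\le_q$, because $u$ and
  $v$ are neighbours of $x$. They are not opposite at $q$ either. This
  is clear if $q$ is maximal for $\le_x$. If $xq$ has an inner point,
  then $u\ne q$ and it follows from (O1). So $p\notin\Line{xq}$.

  If $b$ is also opposite to $q$ at $x$, then $p\in
  I(q,a)\subseteq\Out(a,b)$. Otherwise $x<_a b$. As $u\in\Line{ab}$,
  (O1) and (O2) give $u\le_a b$, so $p\in I(a,b)$. Either way
  $p\in\Line{ab}$, a contradiction.
\end{proof}

Since $\Line{x^-x^+}$ is not universal, some point is off track for
$x$. Let $w(x)$ be such a point as far from $x$ as possible. It is
maximal for $\le_x$. We put $L(x)=\Line{x\,w(x)}$.

\begin{lemma}
  \label{lem:gamma}
  If $x$ and $z$ are distinct straight points with $L(x)=L(z)$, then
  the pairs $x\,w(x)$ and $z\,w(z)$ are equal or related as in
  $(\gamma)$.
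\end{lemma}

\begin{proof}
  Suppose that the pairs differ, say $x\ne w(z)$. The maximality of
  $w(x)$ rules out $(\beta)$. If $(\alpha)$ holds, then $w(x)$ and
  $w(z)$ are ends of the geodesic by maximality, and so is $x$ by
  Lemma~\ref{lem:dead}. Hence $w(z)=w(x)$. Then $z$ is neither $x$ nor
  $w(x)$, so it is not an end. This contradicts Lemma~\ref{lem:dead}
  applied to $z$.
\end{proof}

\begin{proposition}
  \label{prop:straight}
  For each thread $T$ of the family, there are $O(m+|T|)$ couples
  $(x,z)$ of distinct straight points with $x\in T$ and $L(x)=L(z)$.
\end{proposition}

\begin{proof}
  The sets $J$ and $P$ are those of $T$. For a straight point $x\in
  T$, write $w=w(x)$, $L=L(x)$ and $D=d(x,w)$. Call a pair {\em
  antipodal for $x$} if it generates $L$ and is related to $xw$ as in
  $(\gamma)$. By Lemma~\ref{lem:gamma}, it suffices to show that the
  number of such pairs, summed over $x$, is $O(m+|T|)$.

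  Let $qq^*$ be antipodal for $x$. Then $L=I(x,w)=I(q,q^*)$, so
  \begin{equation}
    \label{eq:antipode}
    d(p,q^*)=D-d(p,q)\qquad\text{for all }p\in L.
  \end{equation}
  In particular the antipodal pairs are disjoint. As $xw$ has no outer
  point, $w$ is transversal at $x$. Hence $q$ and $q^*$, which are
  opposite at $x$, are not both in $J$: their interval contains $w$.
  If one of them is in $J$, we name it $q^*$. Otherwise we choose the
  names so that $d(x,q)\ge D/2$. Let $R_x$ be the set of the points
  named $q$. It is disjoint from $J$, and we must bound $\sum_x|R_x|$.

  Note that $q^*,w\in\Out(x,q)$. For distinct $q,r\in R_x$,
  equation~\eqref{eq:antipode} turns $[q\,x\,r^*]$ into $[x\,q\,r]$,
  and $[x\,q\,r^*]$ into $[q\,x\,r]$. Therefore
  \begin{equation}
    \label{eq:three}
    r^*\in\Line{xq}\quad\Longrightarrow\quad
    q\le_x r,\ \text{ or }\ [q\,x\,r],\ \text{ or }\ r^*\le_x q.
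  \end{equation}

  \paragraph{The lines $\Line{xq}$ with $q\in R_x$ are distinct.}
  Suppose that $\Line{xq}=\Line{xr}$. If $r<_x q$,
  then~\eqref{eq:three} gives $r^*\le_x q$. So $r,r^*\in I(x,q)$ and
  $d(x,q)\ge D$, which is false. Thus $q$ and $r$ are opposite at $x$,
  which gives $[x\,q\,r^*]$ and $[x\,r\,q^*]$. As $q,r\notin J$, we
  get $r^*,q^*\notin J$. By our choice of names,
  $d(q,r)=d(x,q)+d(x,r)\ge D$. So $r=q^*$, a contradiction.

  \medskip

  We now count the couples $(x,q)$ with $q\in R_x$ in three cases.

  \paragraph{Case 1: $q$ is a neighbour of $x$.}
  If $\Line{xq}$ misses $x^-$ or $x^+$, it is pinned at $x$, and
  together with $x$ it determines $q$. Otherwise $x^-$, $x^+$ and $q$
  are pairwise opposite at $x$, so $\Line{x^+q}$ is pinned at $x^+$.
  Two such points $q$ are incomparable for $\le_{x^+}$ and both above
  $x$, so they give different lines by (O1). By Lemma~\ref{lem:pin},
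  this case has $O(m)$ couples.

  \paragraph{Case 2: $q$ is off track for $x$ and is not a neighbour
  of $x$.}
  The pair $xq$ has inner and outer points. Suppose that two such
  couples $(x,q)$ and $(x',q')$ generate the same line. Then $x\ne
  x'$, and the two pairs lie on a geodesic by Lemma~\ref{lem:pairs}.
  As $q,q'\notin J$, Lemma~\ref{lem:dead} applies to both $x$ and
  $x'$, so they are the ends of this geodesic. Then $q\in
  I(x,x')\subseteq J$, which is false. This case has at most $m$
  couples.

  \paragraph{Case 3: $q$ is not off track for $x$.}
  Then $q$ is not transversal at $x$. By symmetry, it is enough to
  consider the set $Q_x$ of those $q$ with $[x^-\,x\,x^+\,q]$. For
  $q\in Q_x$, all points of $I(x,q)\setminus\{x\}$ are above $x^+$ for
  $\le_x$. By (O1), the last two alternatives in~\eqref{eq:three}
  cannot occur for distinct $q,r\in Q_x$. So
  \begin{equation}
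    \label{eq:one}
    r^*\in\Line{xq}\quad\Longrightarrow\quad q<_x r.
  \end{equation}
  This gives (F2). Property (F3) holds because of $w$.

  Call $q\in Q_x$ {\em exceptional} if $q^*\in J$ and $\Line{xq}$
  contains every point of $L\cap J$ before $x$. In that case $q^*$ is
  itself such a point, so by~\eqref{eq:one} at most one $q$ is
  exceptional. Remove it from $Q_x$.

  It remains to check (F4). Let $q\in Q_x$ and $c\in I(x^+,q)$. Let
  $x'\in T$ be before $x$, with $[x'\,x\,c]$ and
  $\Line{x'c}=\Line{xc}\subseteq\Line{xq}$. We first show that $x'\in
  L$. As $[q^*\,x\,c]$, the point $q^*$ lies in $\Line{x'c}$, and by
  (O1) it is comparable with $x'$ for $\le_c$. If $x'\in I(x,q^*)$, we
  are done. Otherwise $q^*\in I(x,x')\subseteq J$. Since $q$ is not
  exceptional, some $p\in L\cap J$ before $x$ is outside $\Line{xq}$,
  hence outside $I(x',x)$. As $x'$ is a cut point, we get $x'\in
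  I(x,p)\subseteq L$.

  So $x'$ and $c$ both lie in $I(x,w)$. Conversely $x$ and $w$ both
  lie in $I(x',c)$, the latter by Observation~\ref{obs:trans}. Hence
  \[
    2d(x',c)=d(x',x)+d(x,c)+d(x',w)+d(w,c)=2D.
  \]
  This determines $x'$, and (F4) holds. Thus $Q_x$ is a fan, and by
  the Fan lemma this case has $O(m+|T|)$ couples.
\end{proof}

\section{Proof of the main theorem}
\label{sec:count}

Suppose that no line is universal. Let $C$ be the constant of
Proposition~\ref{prop:long}. We may assume that $n\ge4Cm$, as
otherwise there is nothing to prove.

\subsection{Covering step}

By Proposition~\ref{prop:long}, every set of at least $n/2$ points
contains a thread on at least $n/(4C\sqrt m)$ points. Remove such
threads one after the other until fewer than $n/2$ points are left. We
obtain pairwise disjoint threads $T_1,\ldots,T_k$ that cover more than
$n/2$ points, and $1\le k\le4C\sqrt m$. Let $g$ be the total number of
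their good points. By Lemma~\ref{lem:good},
\begin{equation}
  \label{eq:cover}
  n/2\ \le\ \sum_{i=1}^k|T_i|\ \le\ g+O(k\sqrt m)\ =\ g+O(m).
\end{equation}

\subsection{The final count}

Apply Sections~\ref{sec:cross} and~\ref{sec:straight} to this family.
Put two good points in the same class if they have the same line
$L(\cdot)$ and are both crossing or both straight. There are at most
$2m$ classes. By the Cauchy--Schwarz inequality, at least $g^2/(2m)$
ordered couples $(x,z)$, including those with $x=z$, lie within a
class. Propositions~\ref{prop:cross} and~\ref{prop:straight}, together
with~\eqref{eq:cover}, give
\[
  \frac{g^2}{2m}\ \le\ \sum_{i=1}^k O(m+|T_i|)\ =\ O(km+g).
\]
Hence $g=O(m\sqrt k)=O(m^{5/4})$. By~\eqref{eq:cover} we get
$n=O(m^{5/4})$, and Theorem~\ref{thm:main} is proved. \qed

\section*{Discussion}

A linear lower bound for all metric spaces remains open, and so
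does~\eqref{con:dBE}. Proposition~\ref{prop:long} restricts the spaces
for which a linear bound could fail: if $m=o(n)$, then any fixed
proportion of the points, short of all of them, can be covered by
$O(\sqrt m)$ threads.

The absence of a universal line was used only once, to define $w(x)$.
The covering step does not use it, and the trees described in the
introduction show that this step cannot be improved without it. The
remaining loss comes from the final count, where each line may be
charged by every one of the $k$ threads. If lines were charged by only
$k^{\theta}$ threads on average, the same computation would give the
exponent $4/(4+\theta)$. We do not know whether the threads and the
lines $L(x)$ can always be chosen so that $\theta<1$.

\end{document}
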